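\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fp}{f_{\mathrm{prin}}}
\newcommand{\ad}{\operatorname{ad}}

\title[Whittaker functionals and the ghost center]
{Whittaker functionals and the ghost center of $\osp_{1|2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Genra's theorem identifying the principal finite
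$\W$-algebra of $\osp_{1|2n}$ with the ghost center. A single identity for
Whittaker functionals on Verma modules replaces the use of vertex algebras
and of the structure theory of $\W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Lie superalgebra $\g=\osp_{1|2n}$ has no isotropic roots, and the
Harish-Chandra projection identifies the center $Z(\g)$ of $U(\g)$ with the
full ring of Weyl group invariants. In contrast to the case of a simple Lie
algebra, the center does not always determine the annihilator of a Verma
module \cite{Musson}. Gorelik and Lanzmann \cite{GL} showed that a quadratic
extension of the center does.

This extension is Gorelik's ghost center
$\widetilde Z(\g)=Z(\g)\oplus\A(\g)$ \cite{Gorelik}. The anticenter $\A(\g)$
consists of the elements of $U(\g)$ that commute with $\g_{\bar0}$ and
anticommute with $\g_{\bar1}$. It is generated over $Z(\g)$ by one element,
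the Casimir ghost \cite{ABF,Musson,GL}.

For a simple Lie algebra, Kostant \cite{Kostant} identified the finite
$\W$-algebra of a principal nilpotent element $\fp$ with the center of the
enveloping algebra. Genra \cite{Genra} found that for $\osp_{1|2n}$ the ghost
center takes over this role.

\begin{thmA}[Genra; Theorem \ref{thm:main} below]
For every $n\geq1$ there is an isomorphism of associative algebras
$\widetilde Z(\osp_{1|2n})\simeq U(\osp_{1|2n},\fp)$. It takes the center
onto the even part and the anticenter onto the odd part.
\end{thmA}

The proof in \cite{Genra}, which is the only earlier one known to us, passes
through the affine $\W$-algebra $\W^k(\g)$. It relies on
\begin{enumerate}
\item strong generators of $\W^k(\g)$ and their free field realization
\cite{Genra17};
\item the identification of $U(\g,\fp)$ with a twisted Zhu algebra of
$\W^k(\g)$, and the resulting PBW basis of $U(\g,\fp)$ \cite{DK};
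\item the injectivity of the Miura map for Lie superalgebras \cite{Nakatsuka};
\item the Harish-Chandra isomorphism for $\widetilde Z(\g)$.
\end{enumerate}
We keep only (4), which is stated as Theorem \ref{thm:HC} and does not involve
$\W$-algebras. About $U(\g,\fp)$ we use nothing but its definition.

Our argument is based on the Whittaker functional $\ell_\lambda$ of a right
Verma module $M(\lambda)$. Let $w\in U(\g,\fp)$, and let $\mu_w$ be its image
under the Miura map. The definitions give at once
\[
\ell_\lambda(mw)=\pm\,\ell_\lambda(m)\,\mu_w(\lambda),\qquad m\in M(\lambda).
\]
Taking $\lambda$ generic shows that $\mu_w$ determines $w$. Taking $m$
singular shows that $\mu_w$ has the symmetries which characterize the
Harish-Chandra image of $\widetilde Z(\g)$. Theorem A follows, with no need
for generators or a dimension count.

The map that realizes the isomorphism, and the idea of comparing the Miura map
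with the Harish-Chandra projection, are taken from \cite{Genra}. Whittaker
functionals on Verma modules go back to \cite{Kostant}. The corresponding
functors on category $\mathcal O$ are studied in \cite{Backelin}, and for Lie
superalgebras in \cite{BG,CC}. The pairing in Proposition \ref{prop:inj} is
Shapovalov's \cite{Shapovalov}. The use of singular vectors in Proposition
\ref{prop:sym} follows the classical proof of Weyl group invariance for the
center, and its signed version for the anticenter in
\cite[Section 4]{Gorelik}. What we add is that these arguments apply directly
to an arbitrary element of $U(\g,\fp)$.

Sect.~\ref{sec:def} defines $U(\g,\fp)$ as an algebra of invariants.
Sect.~\ref{sec:Verma} establishes the two properties of the Miura map, and
Sect.~\ref{sec:ghost} completes the proof of Theorem A. Since \cite{Genra}
also defines $U(\g,\fp)$ by BRST cohomology, Sect.~\ref{sec:BRST} supplies the
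standard comparison of the two definitions. That section is not used elsewhere
in the paper.

\section{The finite $\W$-algebra of $\osp_{1|2n}$}\label{sec:def}

Let $\g=\osp_{1|2n}=\n_-\oplus\h\oplus\n$ over $\C$, with a non-degenerate
even invariant form $(\cdot|\cdot)$. Put $U=U(\g)$ and write $p(\cdot)$ for
parity. Choose dual bases $h_i$ of $\h$ and $\epsilon_i$ of $\h^*$ so that the
even positive roots are $\epsilon_i\pm\epsilon_j$ $(i<j)$ and $2\epsilon_i$,
and the odd positive roots are the $\epsilon_i$. The simple roots and coroots
are
\[
\alpha_i=\epsilon_i-\epsilon_{i+1},\quad \alpha_i^\vee=h_i-h_{i+1}\quad(i<n),
\qquad \alpha_n=\epsilon_n,\quad \alpha_n^\vee=2h_n.
\]
A vector of weight $\beta$ in $U$ has parity $\beta(h_1+\dots+h_n)$ modulo
$2$.

The Weyl vector $\rho=\sum_i(n-i+\frac12)\epsilon_i$ satisfies
$\rho(\alpha_i^\vee)=1$. Set
\[
s_i\cdot\lambda=\lambda-(\lambda+\rho)(\alpha_i^\vee)\,\alpha_i,\qquad
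x_i=h_i+\rho(h_i)\in U(\h)=\C[\h^*].
\]
In the coordinates $x_1,\dots,x_n$, the reflection $s_i$ exchanges $x_i$ and
$x_{i+1}$ if $i<n$, and $s_n$ changes the sign of $x_n$.

The principal nilpotent element $\fp$ is a sum of non-zero root vectors for
$-\alpha_1,\dots,-\alpha_{n-1},-2\alpha_n$. In its Dynkin grading
$\g=\bigoplus_{j\in\frac12\Z}\g_j$, the root $\alpha_i$ has degree $1$ for
$i<n$, and $\alpha_n$ has degree $\frac12$. Let $\chi=(\fp|\cdot)$. Choose root
vectors $e_i$ for $\alpha_i$ and $f_i$ for $-\alpha_i$ such that
\[
\chi(e_i)=-1\quad(i<n),\qquad \chi([e_n,e_n])=2,\qquad
[e_i,f_j]=\delta_{ij}\alpha_i^\vee .
\]
Then $\n=\g_{>0}=\C e_n\oplus\g_{\geq1}$, and the $f_i$ generate $\n_-$.

Let $J$ be the left ideal of $U(\n)$ generated by the elements $u+\chi(u)$
with $u\in\g_{\geq1}$. It is two-sided, because
$[\n,\g_{\geq1}]\subset\g_{>1}$ and $\chi(\g_{>1})=0$. Write $u\mapsto\bar u$
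for the quotient map onto $R=U(\n)/J$. By the PBW theorem,
\[
R=\C\oplus\C\theta,\qquad \theta=\bar e_n,\qquad \theta^2=-1,\qquad
\bar e_i=1\quad(i<n).
\]
Thus $R$ is commutative in the ordinary sense, and every $\bar e_i$ is
invertible.

Put $I=UJ$. Then $U/I$ is a $(U,R)$-bimodule, and the PBW theorem gives
\begin{equation}\label{eq:PBW}
U/I=U(\n_-)\otimes\C[\h^*]\otimes R .
\end{equation}

\begin{definition}\label{def:W}
The principal finite $\W$-algebra is the superalgebra
\[
\W=U(\g,\fp)=(U/I)^{\ad\n},\qquad (a+I)(b+I)=ab+I .
\]
\end{definition}

In other words, a homogeneous $w\in U/I$ lies in $\W$ if and only if
\begin{equation}\label{eq:W}
uw=(-1)^{p(u)p(w)}\,w\bar u\qquad\text{for all homogeneous }u\in U(\n).
\end{equation}

For $w\in U/I$, let $\mu_w\in\C[\h^*]\otimes R$ be obtained by applying the
augmentation $U(\n_-)\to\C$ to the first factor of \eqref{eq:PBW}. We view
$\mu_w$ as a polynomial function $\h^*\to R$. The \emph{Miura map} is the
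parity-preserving linear map
\[
\mu\colon\W\to\C[\h^*]\otimes R,\qquad w\mapsto\mu_w .
\]

\section{Verma modules and the Miura map}\label{sec:Verma}

For $\lambda\in\h^*$, let $M(\lambda)$ be the right $U$-module generated by an
even vector $v_\lambda$ subject to $v_\lambda\n_-=0$ and
$v_\lambda h=\lambda(h)v_\lambda$ for $h\in\h$. It is free over $U(\n)$ with
basis $v_\lambda$. If $u\in U(\n)$ has weight $\beta$, then $v_\lambda u$ has
weight $\lambda-\beta$. A non-zero weight vector $m$ is called \emph{singular}
if $m\n_-=0$.

Define the \emph{Whittaker functional}
\[
\ell_\lambda\colon M(\lambda)\to R,\qquad
\ell_\lambda(v_\lambda u)=\bar u\quad(u\in U(\n)).
\]
It satisfies $\ell_\lambda(mu)=\ell_\lambda(m)\bar u$ for $m\in M(\lambda)$
and $u\in U(\n)$. Hence it vanishes on $M(\lambda)I=M(\lambda)J$, so that
$\ell_\lambda(mw)$ is well defined for $w\in U/I$. From \eqref{eq:PBW} we read
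off
\begin{equation}\label{eq:sing}
\ell_\lambda(mw)=\ell_\lambda(m)\,\mu_w(\nu)
\qquad\text{if $m$ is singular of weight $\nu$.}
\end{equation}

\begin{lemma}\label{lem:key}
For all homogeneous $w\in\W$ and $m\in M(\lambda)$,
\[
\ell_\lambda(mw)=(-1)^{p(m)p(w)}\,\ell_\lambda(m)\,\mu_w(\lambda).
\]
\end{lemma}

\begin{proof}
Write $m=v_\lambda u$ with $u\in U(\n)$. By \eqref{eq:W}, the left side is
$(-1)^{p(m)p(w)}\ell_\lambda(v_\lambda w)\bar u$. Here
$\bar u=\ell_\lambda(m)$, and $\ell_\lambda(v_\lambda w)=\mu_w(\lambda)$ by
\eqref{eq:sing}.
\end{proof}

\begin{proposition}\label{prop:inj}
The Miura map is injective.
\end{proposition}

\begin{proof}
Let $w\in\W$ be non-zero and homogeneous. Using \eqref{eq:PBW}, write
$w=\sum_k y_k\otimes P_k$, where the $y_k\in U(\n_-)$ are linearly independent
vectors of weights $-\beta_k$ and $0\neq P_k\in\C[\h^*]\otimes R$. Number the
terms so that $\beta=\beta_1$ has the least height. Since $\h^*$ is not a
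countable union of hypersurfaces, we can choose $\lambda$ such that
\[
P_1(\lambda)\neq0,\qquad 2(\lambda+\rho|\gamma)\neq(\gamma|\gamma)\quad
\text{for all $\gamma\neq0$ in the root lattice.}
\]
The quadratic Casimir element acts on a singular vector of weight $\nu$ by
$(\nu+2\rho|\nu)$, and on all of $M(\lambda)$ by $(\lambda+2\rho|\lambda)$.
Hence every singular vector of $M(\lambda)$ is a multiple of $v_\lambda$.

Any non-zero weight vector can be carried to a singular vector by applying
suitable $f_i$ repeatedly. Therefore the pairing
\[
M(\lambda)_{\lambda-\beta}\times U(\n_-)_{-\beta}\to\C v_\lambda,\qquad
(m,y)\mapsto my,
\]
has zero left kernel. The two spaces have the same finite dimension, so it is
perfect. Choose $m\in M(\lambda)_{\lambda-\beta}$ with $my_1=v_\lambda$ and
$my_k=0$ for all other $k$ with $\beta_k=\beta$. If $\beta_k\neq\beta$, then
$my_k=0$ as well, since $\lambda-\beta+\beta_k$ is not a weight of
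$M(\lambda)$. Thus $\ell_\lambda(mw)=P_1(\lambda)\neq0$, and Lemma
\ref{lem:key} gives $\mu_w(\lambda)\neq0$.
\end{proof}

Let $S$ be the algebra of symmetric polynomials in $x_1^2,\dots,x_n^2$, and
let $t=x_1\cdots x_n$.

\begin{proposition}\label{prop:sym}
We have $\mu(\W_{\bar0})\subset S$ and $\mu(\W_{\bar1})\subset St\theta$.
\end{proposition}

\begin{proof}
Fix $i$, and suppose that $k=(\lambda+\rho)(\alpha_i^\vee)$ is a positive odd
integer. The vector $m=v_\lambda e_i^k$ has weight $s_i\cdot\lambda$ and parity
$p(e_i)$. It is killed by $f_j$ for $j\neq i$. As
$\lambda(\alpha_i^\vee)=k-1$ is even and $\alpha_i(\alpha_i^\vee)=2$, we also
have
\begin{align*}
mf_i&=\sum_{r=0}^{k-1}(-1)^{(k-1-r)p(e_i)}\,
v_\lambda e_i^{r}\alpha_i^\vee e_i^{k-1-r}\\
&=\sum_{r=0}^{k-1}(-1)^{rp(e_i)}(k-1-2r)\,v_\lambda e_i^{k-1}=0,
\end{align*}
because $r\mapsto k-1-r$ reverses the sign of each summand. So $m$ is
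singular.

Let $w\in\W$ be homogeneous. Compare \eqref{eq:sing} with Lemma \ref{lem:key},
and cancel the invertible factor $\ell_\lambda(m)=\bar e_i^{\,k}$. This gives
\[
\mu_w(s_i\cdot\lambda)=(-1)^{p(e_i)p(w)}\mu_w(\lambda).
\]
The weights $\lambda$ considered are Zariski dense in $\h^*$, so the identity
holds for all $\lambda$.

Hence $\mu_w$ is symmetric in $x_1,\dots,x_n$. If $w$ is even, then
$\mu_w\in\C[\h^*]$ is an even function of $x_n$, and so of each $x_j$. If $w$
is odd, then $\mu_w\in\C[\h^*]\theta$ is an odd function of $x_n$, and so of
each $x_j$. These are the two assertions.
\end{proof}

\section{The ghost center}\label{sec:ghost}

The center and the anticenter are spanned by the homogeneous elements
$z,a\in U$ satisfying, respectively,
\[
uz=(-1)^{p(u)p(z)}zu,\qquad ua=(-1)^{p(u)(p(a)+\bar1)}au
\]
for all homogeneous $u\in\g$. Such elements commute with $\h$, so they have
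weight zero and are even. In particular $ua=(-1)^{p(u)}au$ for all
$a\in\A(\g)$ and all homogeneous $u\in U$.

Let $\eta\colon U\to U(\h)$ be the projection along $\n_-U+U\n$. By the PBW
theorem,
\begin{equation}\label{eq:eta}
b-\eta(b)\in\n_-U\qquad\text{if $b\in U$ has weight zero.}
\end{equation}

We now quote the Harish-Chandra isomorphism. For the center see
\cite{Kac,Musson}, and for the anticenter see \cite{ABF,Musson,GL} and
\cite[Section 4]{Gorelik}.

\begin{theorem}\label{thm:HC}
The projection $\eta$ restricts to bijections $Z(\g)\to S$ and $\A(\g)\to St$.
\end{theorem}

\begin{theorem}\label{thm:main}
The map
\[
\xi\colon\widetilde Z(\g)\to\W,\qquad
\xi(z+a)=z+ae_n+I\qquad(z\in Z(\g),\ a\in\A(\g)),
\]
is an isomorphism of associative algebras. It takes $Z(\g)$ onto $\W_{\bar0}$
and $\A(\g)$ onto $\W_{\bar1}$.
\end{theorem}

\begin{proof}
Let $u\in U(\n)$ be homogeneous. Since $R$ is commutative, $ue_n-e_nu\in J$.
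Therefore
\[
uz=zu,\qquad
u\,ae_n=(-1)^{p(u)}a\,ue_n\equiv(-1)^{p(u)}ae_n\,u\pmod I .
\]
By \eqref{eq:W}, $\xi(z)\in\W_{\bar0}$ and $\xi(a)\in\W_{\bar1}$. The map $\xi$
is multiplicative, because $e_n^2+1\in J$ gives
\begin{align*}
(z+ae_n)(z'+a'e_n)&=zz'-aa'e_n^2+(za'+az')e_n\\
&\equiv(zz'+aa')+(za'+az')e_n\pmod I,
\end{align*}
where $zz'+aa'\in Z(\g)$ and $za'+az'\in\A(\g)$.

By Proposition \ref{prop:sym} we have linear maps
\[
\widetilde Z(\g)\xrightarrow{\ \xi\ }\W\xrightarrow{\ \mu\ }S\oplus St\theta .
\]
By \eqref{eq:eta}, their composite sends $z+a$ to $\eta(z)+\eta(a)\theta$. It
is bijective by Theorem \ref{thm:HC}. Since $\mu$ is injective by Proposition
\ref{prop:inj}, the map $\xi$ is bijective.
\end{proof}

\begin{remark}
The isomorphism of Theorem \ref{thm:main} is the one constructed in
\cite[Section 6]{Genra}. The proof also shows that both inclusions in
Proposition \ref{prop:sym} are equalities.
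\end{remark}

\section{The BRST definition}\label{sec:BRST}

We check that Definition \ref{def:W} agrees with the cohomological definition.
The method is that of \cite{KS}, \cite{GG} and \cite[Appendix]{DK}, and the
statement appears in \cite[Section 4]{Genra}. We claim no novelty here.

Let $\Phi=\C[\phi]/(\phi^2-1)$ with $\phi$ odd, and let $B=U\otimes\Phi$ be the
tensor product of superalgebras. The formulas
\[
X(e_n)=e_n-\phi,\qquad X(u)=u+\chi(u)\quad(u\in\g_{\geq1})
\]
define a Lie superalgebra homomorphism $X\colon\n\to B$. Let $u_\alpha$ be a
basis of root vectors of $\n$, with parities $p(\alpha)$ and structure
constants $c_{\alpha\beta}^\gamma$. Let $\Lambda$ be the Clifford superalgebra
on generators $\psi_\alpha,\psi_\alpha^*$ of parity $p(\alpha)+\bar1$, with
$[\psi_\alpha,\psi_\beta^*]=\delta_{\alpha\beta}$ and
$[\psi_\alpha,\psi_\beta]=[\psi^*_\alpha,\psi^*_\beta]=0$. The BRST complex is
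$C=B\otimes\Lambda$, graded by $\deg\psi^*_\alpha=1=-\deg\psi_\alpha$, with
differential
\[
d=\ad\Bigl(\sum_\alpha(-1)^{p(\alpha)}X(u_\alpha)\psi_\alpha^*
-\frac12\sum_{\alpha,\beta,\gamma}(-1)^{p(\alpha)p(\gamma)}
c_{\alpha\beta}^\gamma\,\psi_\gamma\psi_\alpha^*\psi_\beta^*\Bigr).
\]
Symmetric and exterior powers below are taken in the super sense.

\begin{proposition}
We have $H^j(C,d)=0$ for $j\neq0$, and $H^0(C,d)\simeq\W$ as superalgebras.
\end{proposition}

\begin{proof}
\emph{Reduction to $\n$-cohomology.}
By the PBW theorem, $B=U(\g_{\leq0})\otimes\Phi\otimes X(U(\n))$. Comparing
with \eqref{eq:PBW}, we see that $U\subset B$ induces a bijection
$U/I\to B/BX(\n)$. It intertwines $\ad u$ and $\ad X(u)$ for $u\in\n$.

Writing the $\psi^*_\alpha$ on the left and the $\psi_\alpha$ on the right
identifies $C$ with $\bigwedge\n^*\otimes K$, where $K=B\otimes\bigwedge\n$.
On monomials in this order, $d$ is the sum of two terms. One is the Chevalley
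homology differential of the right $\n$-module $B$, acting on $K$. The other
is the Chevalley cohomology differential for the adjoint action of $\n$ on $K$.

Let $U_r$ be the standard filtration of $U$, and put
\[
K_r=\bigoplus_{q=0}^r U_{r-q}\otimes\Phi\otimes{\textstyle\bigwedge^q}\n .
\]
These are bounded complexes of $\n$-modules which exhaust $K$. The associated
graded complex is the tensor product of
$\operatorname{Sym}(\g_{\leq0})\otimes\Phi$ with the Koszul complex
$\operatorname{Sym}(\n)\otimes\bigwedge\n$. Hence each $K_r$ is a finite
resolution of $H_0(K_r)$, and
$\bigwedge\n^*\otimes K_r\to\bigwedge\n^*\otimes H_0(K_r)$ is a
quasi-isomorphism. Passing to the direct limit over $r$ gives
\begin{equation}\label{eq:qi}
H^\bullet(C,d)\simeq H^\bullet(\n,B/BX(\n))=H^\bullet(\n,U/I).
\end{equation}

\emph{The product.}
A cocycle of degree zero has the form $b+c$ with $b\in B$ and
$c\in\sum_\alpha C\psi_\alpha$, and \eqref{eq:qi} sends it to $b+BX(\n)$. The
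product of two such cocycles $b+c$ and $b'+c'$ is congruent to $bb'$ modulo
$\sum_\alpha C\psi_\alpha$. The class of $b'$ is $\n$-invariant, so
$BX(\n)b'\subset BX(\n)$. The class of $bb'$ may therefore be computed with
representatives in $U$. Thus $H^0(C,d)\simeq\W$ as superalgebras.

\emph{Vanishing.}
Give $\bigwedge\n^*\otimes U/I$ the Kazhdan filtration, in which $\g_j$ has
degree $1-j$, and $\psi_\alpha^*$ has degree $j$ if $u_\alpha\in\g_j$. The
associated graded complex is the free supercommutative algebra on
$\g_{\leq1/2}$ and the $\psi_\alpha^*$. All these generators have positive
Kazhdan degree, so each graded piece is finite-dimensional.

The differential of this graded complex is a sum of derivations $d_1+d_2$.
Here $d_2$ sends generators to quadratic expressions, while
\[
d_1\psi_\alpha^*=0,\qquad
d_1y=\sum_\alpha\pm\chi([u_\alpha,y])\,\psi_\alpha^*
\quad(y\in\g_{\leq1/2}),
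\]
with signs depending only on $p(\alpha)$. We have
$\chi([u,y])=([\fp,u]|y)$, and $\ad\fp\colon\n\to\g_{\geq-1/2}$ is injective by
$\mathfrak{sl}_2$-theory. Hence $d_1$ maps $\g_{\leq1/2}$ onto the span of the
$\psi_\alpha^*$. The complex with differential $d_1$ is therefore the tensor
product of a polynomial de Rham complex with the symmetric algebra on
$\ker d_1|_{\g_{\leq1/2}}$. Its cohomology lies in cohomological degree zero.

Filtering each Kazhdan piece by polynomial degree gives the same conclusion
for $d_1+d_2$. The Kazhdan filtration is exhaustive and bounded below, so
$H^j(\n,U/I)=0$ for $j\neq0$. Now apply \eqref{eq:qi}.
\end{proof}

\end{document}
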